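\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\swapnumbers
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\numberwithin{equation}{section}

\def\FF{{\mathbb F}}
\def\PP{{\mathbb P}}
\newcommand{\kb}{\overline{k}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Pic}{\operatorname{Pic}}

\title[Curves attaining the gonality bound]{Curves attaining the gonality bound, with genus linear in the gonality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A curve of gonality $\gamma$ over $\FF_q$ has at most $\gamma(q+1)$ rational points. We show that this bound is attained for every power $q$ of a prime $p$, every $\gamma\geq 2$ and every genus $g\geq (q+cp)\gamma$, where $c$ is an absolute constant. This proves the conjecture of Faber--Grantham in the remaining case of characteristic $2$. For every fixed $q$ the range of genera is optimal up to a constant factor. The proof uses fibre products, asymptotically good curves, and equations whose singularities are controlled by $p$-th powers.
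\end{abstract}

\maketitle

\section{Introduction}

This article is about the number of rational points on a curve over a finite field when both its genus and its gonality are prescribed. Unless we say otherwise, curves are non-singular, projective and geometrically integral. Let $q$ be a power of a prime $p$, and let $N_q(g)$ be the largest number of rational points on a curve of genus $g$ over $\FF_q$. For fixed $q$ this quantity grows linearly with $g$. Indeed, Weil's bound reads
\begin{equation}\label{eq:weil}
N_q(g)\leq q+1+2g\sqrt q,
\end{equation}
and a linear lower bound, valid in every genus, was obtained by Elkies, Howe, Kresch, Poonen, Wetherell and Zieve \cite{EHKPWZ} from Serre's class field towers.

The \emph{gonality} of a curve $C$ over $\FF_q$ is the least degree of a non-constant $\FF_q$-morphism $C\to\PP^1$. If it equals $\gamma$, then counting points fibre by fibre gives
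\begin{equation}\label{eq:gonality}
\#C(\FF_q)\leq \gamma(q+1).
\end{equation}
Van der Geer \cite{vdG} asked for the largest number $N_q(g,\gamma)$ of rational points on a curve of genus $g$ and gonality $\gamma$ over $\FF_q$. Faber and Grantham \cite{FG1,FG2} conjectured that $N_q(g,\gamma)=\gamma(q+1)$ once $g$ is large in terms of $q$ and $\gamma\geq 2$, and they proved this for $\gamma=2$. Vermeulen \cite{V} proved the conjecture for odd $q$, using singular curves on toric surfaces. His theorem gives no bound on how large $g$ has to be, and the curves in his construction have genus at least of order $q\gamma^3$. The argument needs a squarefree discriminant, which is not available in characteristic $2$. For all $q$, Faber and Vermeulen \cite{FV} showed that equality holds for infinitely many $g$.

We prove the conjecture over every finite field, with a bound on the genus which is linear in $\gamma$ and uniform in $q$.

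\begin{thm}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $q$ be a power of a prime $p$, and let $\gamma\geq 2$ and $g$ be integers with
\[
g\geq (q+cp)\gamma .
\]
Then there is a curve over $\FF_q$ of genus $g$ and gonality $\gamma$ with exactly $\gamma(q+1)$ rational points. That is, $N_q(g,\gamma)=\gamma(q+1)$.
\end{thm}

The gonality of a genus $g$ curve over $\FF_q$ is at most $g+1$, so for each $q$ the theorem answers van der Geer's question for a positive proportion of all pairs $(g,\gamma)$. Together with \eqref{eq:weil}, it determines the order of growth of the threshold in the conjecture.

\begin{cor}\label{cor:threshold}
Let $G_q(\gamma)$ be the least integer such that $N_q(g,\gamma)=\gamma(q+1)$ for all $g\geq G_q(\gamma)$. Then for all $q$ and all $\gamma\geq2$,
\[
\frac{q+1}{2\sqrt q}\,(\gamma-1)\leq G_q(\gamma)\leq (q+cp)\gamma ,
\]
where $c$ is taken to be an integer. In particular $G_q(\gamma)\asymp\gamma$ for every fixed $q$.
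\end{cor}

We do not determine the true dependence on $q$, where the two bounds differ by a factor of order $\sqrt q$. The constant $c$ coming from the proof is large. For $\gamma=2$ the explicit equations of Pogildiakov \cite{Pog} give a better range, namely $g\geq\max(2,(q-3)/2)$ for odd $q$ and $g\geq\max(2,q-1)$ for even $q$.

As in \cite{FV}, we start from a cover $f\colon Y\to\PP^1$ of degree $\gamma$ in which $\infty$ splits completely, and pull it back along a rational function $\phi$ sending all of $\PP^1(\FF_q)$ to $\infty$. Two problems have to be solved. First, $Y$ must have genus $O(\gamma)$ for every $\gamma$, including prime $\gamma$, and this genus must be known exactly. For large $q$ one of the curves $X$ from \cite{EHKPWZ} will do. For small $q$ these curves have too few points, and we obtain $Y$ from a singular curve in $X\times\PP^1$. The idea of producing rational points as branches of singularities comes from \cite{V}. We exclude other singularities by writing almost the whole equation in terms of the $p$-th power of the coordinate on $\PP^1$. Such a use of $p$-th powers is familiar from Poonen's Bertini theorem \cite{Poo} and from the wild analogue of Belyi's theorem. Second, we must reach every genus. For this we let $f$ and $\phi$ have $0$ as their only common branch point, and we adjust the genus through the orders of their zeros.

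\section{Fibre products of covers}\label{sec:fibre}

Here we compute the genus of the pullback, and prove two lemmas on polynomials which will serve to write down $\phi$. The following notation is used throughout. We put $k=\FF_q$ and $\alpha=t^q-t$. For each $n\geq2$ we fix a monic irreducible polynomial $\beta_n\in k[t]$ of degree $n$. We let $\ell_1<\ell_2<\ell_3$ be the three smallest primes different from $p$, so that $\ell_1\leq3$, $\ell_2\leq5$ and $\ell_3\leq7$. For $\phi\in k(t)^\times$, we write $o_i(\phi)$ for the number of zeros of $\phi$ in $\kb$ whose order is not divisible by $\ell_i$.

\begin{defn}
A \emph{split cover} of degree $\gamma$, genus $h$ and type $(j_1,j_2,j_3)$ is a curve $Y$ of genus $h$ over $k$, together with a function $f\in k(Y)$ of degree $\gamma$, such that
\begin{enumerate}
\item the poles of $f$ are $\gamma$ distinct rational points,
\item over $\kb$, the function $f$ has exactly $j_i$ zeros of order $\ell_i$ for $i=1,2,3$, and its other zeros are simple.
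\end{enumerate}
\end{defn}

Such an $f$ is separable, unramified above $\infty$ and tame above $0$. By Riemann--Hurwitz, the part of its different lying above $\kb^\times$ has degree
\[
R(f)=2h-2+2\gamma-\sum_{i=1}^3(\ell_i-1)j_i .
\]

\begin{lem}\label{lem:pullback}
Let $(Y,f)$ be a split cover of degree $\gamma$ and type $(j_1,j_2,j_3)$. Let $\phi\in k(t)$ be separable of degree $d$, with a pole at every point of $\PP^1(k)$. Assume that no point of $\kb^\times$ is a branch point of both $f$ and $\phi$. Then the normalization $C$ of the fibre product of $f$ and $\phi$ is a curve of gonality $\gamma$ with $\gamma(q+1)$ rational points, and its genus $g$ satisfies
\begin{equation}\label{eq:genus}
2(g-1+\gamma)=dR(f)+\sum_{i=1}^3(\ell_i-1)\,j_i\,o_i(\phi).
\end{equation}
\end{lem}

\begin{proof}
Over $\kb$, the intersection of the Galois closures of $f$ and $\phi$ gives a cover of $\PP^1$ which is unramified outside $0$ and tame above $0$. By Riemann--Hurwitz this cover is trivial. Hence the two Galois closures are linearly disjoint, and $C$ is geometrically integral.

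Let $\pi\colon C\to\PP^1$ be the map given by $t$, which has degree $\gamma$. Since $\phi$ sends $\PP^1(k)$ to $\infty$, and $\infty$ splits completely in $Y$, every point of $\PP^1(k)$ splits completely in $C$. So $\#C(k)=\gamma(q+1)$, and by \eqref{eq:gonality} the gonality is exactly $\gamma$.

The left side of \eqref{eq:genus} is the degree of the different of $\pi$, which we compute over $\kb$. The map $\pi$ can only ramify above points $\theta$ for which $\phi(\theta)$ is a branch point of $f$. If $x\neq0$ is a branch point of $f$, then $\phi$ is \'etale at each of the $d$ points $\theta$ above $x$. So the different of $\pi$ above $\theta$ has the same degree as that of $f$ above $x$. These points contribute $dR(f)$ in total. Now let $\theta$ be a zero of $\phi$ of order $\mu$. A simple zero of $f$ gives an unramified point above $\theta$. At a zero of $f$ of order $\ell_i$, the fibre product has local equation $y^{\ell_i}=\tau^\mu$, with $\tau$ a formal parameter at $\theta$. This contributes $0$ if $\ell_i\mid\mu$, and $\ell_i-1$ otherwise.
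\end{proof}

We will always have $j_1=1$. The next lemma lets us change the genus in steps of one.

\begin{lem}\label{lem:W}
For every integer $r\geq9$ there is a polynomial $W_r\in k[t]$ without roots in $k$ such that
\[
\ell_1\mid\deg W_r,\qquad \deg W_r\leq 2r,\qquad (\ell_1-1)\,o_1(W_r)=2r .
\]
\end{lem}

\begin{proof}
If $\ell_1=2$, take $W_r=\beta_{2r}$. If $\ell_1=3$, choose $i\in\{2,3,4\}$ with $3\mid r+i$ and take $W_r=\beta_{r-i}\beta_i^2$. Here $r-i>i$, so $o_1(W_r)=r$.
\end{proof}

The last lemma of this section will be used to move the branch points of $\phi$ away from those of $f$.

\begin{lem}\label{lem:avoid}
For every $\lambda\geq1$ there is a positive integer $n(\lambda)$, independent of $q$, with the following property. Let $\Sigma\subseteq\kb\setminus k$ be a Galois stable set with $\#\Sigma\leq\lambda q$. For $\theta\in\Sigma$ let $\Omega_\theta\subseteq\kb^\times$ be a set with $\#\Omega_\theta\leq\lambda q$. Then there is a monic $U\in k[t]$ of degree $n(\lambda)$, without roots in $k$, such that $U(\theta)\notin\Omega_\theta$ for all $\theta\in\Sigma$.
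\end{lem}

\begin{proof}
Put $\mu=\lambda^2+1$. Choose an even integer $\rho\geq2$ with $\mu^\rho/\rho!\leq 4^{-\mu}/2$, and choose $q_1\geq4\lambda$ with $\lambda^2/q_1<4^{-\mu}/2$. Let $n=n(\lambda)$ be an integer with $n\geq\max(2\rho,\lambda q_1+2)$. If $q\leq q_1$, we can take $U=\beta_{n-\#\Sigma}\prod_{\theta\in\Sigma}(t-\theta)$.

Let $q>q_1$, and pick $U$ uniformly among the monic polynomials of degree $n$. For each $a\in k$ consider the event $U(a)=0$, which has probability $1/q$. For each conjugate pair of quadratic points in $\Sigma$, consider the event that $U(\theta)\in\Omega_\theta$ for one of the two points. It has probability at most $2\lambda/q$. The probabilities $\pi_1,\pi_2,\ldots$ of all these events are at most $1/2$, and their sum is at most $\mu$. Any $\rho$ of the events are independent, by the Chinese remainder theorem. Let $\sigma_j$ be the $j$-th elementary symmetric function of the $\pi_i$. We apply the Bonferroni inequalities twice, first to our events and then to fully independent events with the same probabilities. This shows that none of our events occurs with probability at least
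\[
\sum_{j<\rho}(-1)^j\sigma_j\ \geq\ \prod_i(1-\pi_i)-\sigma_\rho\ \geq\ 4^{-\mu}-\frac{\mu^\rho}{\rho!}\ \geq\ \frac{4^{-\mu}}2 .
\]
If $\theta\in\Sigma$ has degree at least $3$, then $1,\theta,\theta^2$ are linearly independent over $k$, so $U(\theta)$ takes any given value with probability at most $q^{-3}$. The probability that $U(\theta)\in\Omega_\theta$ for some such $\theta$ is therefore at most $\lambda^2/q<4^{-\mu}/2$. Hence a suitable $U$ exists.
\end{proof}

\section{Rational points and closed points}\label{sec:points}

Apart from the Riemann hypothesis for curves, our main input is the following result. The uniform version stated here is in the remark closing Section 3.2 of that paper.

\begin{thm}[\cite{EHKPWZ}]
There is an absolute constant $\eta>0$ such that $N_q(g)\geq\eta\, g\log q$ for all prime powers $q$ and all $g\geq0$.
\end{thm}

\begin{cor}\label{cor:many}
There are absolute integers $q_0\geq100$ and $\kappa\geq1$ such that the following hold.
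\begin{enumerate}
\item If $q\geq q_0$ and $\gamma\geq50$, some curve over $k$ of genus at most $\gamma/50$ has at least $2\gamma$ rational points.
\item For every $q$ and every $n\geq1$, some curve over $k$ of genus at most $\kappa n/2$ has at least $4n$ rational points.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), require $\eta\log q_0\geq200$ and use the genus $\lfloor\gamma/50\rfloor\geq\gamma/100$. For (2), take $\kappa$ even with $\eta\kappa\log2\geq8$ and use the genus $\kappa n/2$.
\end{proof}

We also need two standard consequences of the Riemann hypothesis.

\begin{lem}\label{lem:closed}
Let $X$ be a curve of genus $h$ over $k$ with a rational point $P_0$.
\begin{enumerate}
\item For $j\geq1$, the curve $X$ has more than $(q^j-(6h+3)q^{j/2})/j$ closed points of degree $j$.
\item Every divisor $D$ on $X$ of degree $N\geq\max(1,14h)$ is linearly equivalent to a closed point.
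\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is \cite[Lem.\,2.1(i)]{EHKPWZ}. Part (2) is clear for $h=0$, so let $h\geq1$. Put $J=\Pic^0(X)$, and note that $\#J\leq(1+\sqrt q)^{2h}\leq q^{3h}$. Extend each character $\chi$ of $J$ to $\Pic(X)$ by $\chi(P_0)=1$, and consider the sum of $\chi(mP)\deg P$ over all closed points $P$ and integers $m$ with $m\deg P=N$. For trivial $\chi$ this sum is $\#X(\FF_{q^N})\geq q^N-2hq^{N/2}$. For non-trivial $\chi$ its absolute value is at most $(2h-2)q^{N/2}$, because the $L$-function of $\chi$ is a polynomial of degree $2h-2$ whose inverse roots have absolute value $\sqrt q$, see \cite[Ch.\,9]{Rosen}. By orthogonality,
\[
\sum_{mP\sim D}\deg P\ \geq\ q^{N-3h}-2hq^{N/2}.
\]
The terms with $m\geq2$ contribute at most $\sum_{i\leq N/2}\#X(\FF_{q^i})\leq(4h+4)q^{N/2}$. Since $q^{N/2-3h}\geq2^{4h}>6h+4$, there is a term with $m=1$.
\end{proof}

\section{Constructing split covers}\label{sec:split}

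We now construct split covers of every degree whose genus is linear in the degree. It is important that the genus does not change when the type varies.

\begin{prop}\label{prop:split}
There are absolute positive integers $c_1$ and $\gamma_0$ such that for every $q$ and every $\gamma\geq\ell_1$ there is an integer $h$ with $0\leq h\leq c_1\gamma$ and the following properties.
\begin{enumerate}
\item There is a split cover of degree $\gamma$, genus $h$ and type $(1,0,0)$.
\item If $\gamma\geq\gamma_0$, there is a split cover of degree $\gamma$ and genus $h$ of every type $(j_1,j_2,j_3)$ with $\sum_i\ell_ij_i\leq\gamma/2$.
\item If $q\geq q_0$, then $h\leq\gamma/50$. If in addition $2\gamma\leq q$, then $h=0$.
\end{enumerate}
\end{prop}

The proof has five steps.
\begin{enumerate}
\item Treat all $q\geq q_0$, and reduce to the case of fixed $q$ and large $\gamma$.
\item On a curve $X$ with many points, deform a divisor of degree $\gamma$, within its linear system, into $\gamma$ distinct points over $k[[z]]$.
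\item Find a divisor of the prescribed type in the same linear system.
\item Join these two divisors by a curve in $X\times\PP^1$ which is singular only above $z=0$.
\item Show that this curve is geometrically integral and compute its genus.
\end{enumerate}

\subsection*{Step 1.} Suppose that $q\geq q_0$. If $2\gamma\leq q$, we take $Y=\PP^1$. Every type with $\sum_i\ell_ij_i\leq\gamma$ is then realized by a function all of whose zeros and poles are rational.

If $2\gamma>q$, then $\gamma>50$, and we take for $Y$ the curve from Corollary \ref{cor:many}(1). Let $h$ be its genus, and consider a type with $\sum_i\ell_ij_i\leq\gamma/2$; this includes $(1,0,0)$. Choose pairwise disjoint reduced divisors $D,E_1,E_2,E_3$ of degrees $\gamma,j_1,j_2,j_3$, consisting of rational points. The divisor $D-\sum_i\ell_iE_i$ has degree at least $\gamma/2\geq\max(2,14h)$. By Lemma \ref{lem:closed} it is linearly equivalent to a closed point $E_4$, which is not rational. A function with divisor $\sum_{i\leq3}\ell_iE_i+E_4-D$ gives the required cover. This settles the case $q\geq q_0$.

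Next, for any $q$ and any $\gamma\geq\ell_1$ there is a split cover of degree $\gamma$ and type $(1,0,0)$, of some genus. Indeed, by weak approximation there is a monic polynomial in $k(x)[y]$ of degree $\gamma$ which is as close as we like
\begin{itemize}
\item at $x=\infty$, to a product of distinct monic linear factors over $k((1/x))$,
\item at $x=0$, to $y^{\ell_1}-x$ times a product of distinct monic linear factors over $k((x))$,
\item at $x=1$, to $y^\gamma-(x-1)$.
\end{itemize}
It is Eisenstein at $x=1$, hence irreducible over $\kb(x)$. By Krasner's lemma, the function $x$ on the curve it defines is a split cover of type $(1,0,0)$.

Any finite set of pairs $(q,\gamma)$ with $q<q_0$ can thus be handled by enlarging $\gamma_0$ and $c_1$. Since there are only finitely many $q<q_0$, it remains to prove (2) for one fixed $q$ and all sufficiently large $\gamma$, with $h/\gamma$ bounded in terms of $q$. We fix $q$ for the rest of this section.

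\subsection*{Step 2.} We will use the following form of Hensel's lemma twice.

\begin{lem}\label{lem:hensel}
Let $m,\varepsilon\geq1$ be integers, and let $w_1,\ldots,w_m\in zk[[z]]$ be pairwise distinct modulo $z^{\varepsilon+1}$. Suppose that $G\in k[[u,z]]$ is congruent modulo $z^{2m\varepsilon}$ to a unit times $\prod_j(u-w_j)$. Then $G$ is a unit times $\prod_j(u-\tilde w_j)$, for certain $\tilde w_j\in zk[[z]]$ with $\tilde w_j\equiv w_j\bmod z^{\varepsilon+1}$.
\end{lem}

\begin{proof}
We have $\ord_zG(w_j,z)\geq2m\varepsilon$ and $\ord_z(\partial_uG)(w_j,z)\leq(m-1)\varepsilon$. Newton's method gives a root $\tilde w_j$ with $\ord_z(\tilde w_j-w_j)\geq(m+1)\varepsilon\geq\varepsilon+1$. These $m$ roots are distinct and $G(u,0)$ has order $m$, so we conclude by Weierstrass preparation.
\end{proof}

Fix $e\geq1$ such that $Q=q^e$ satisfies $Q\geq4\kappa e$ and $Q\geq14\kappa+3$. Let $\gamma\geq Q^2$ and put $n=\lceil\gamma/Q\rceil$. Since $0\leq nQ-\gamma<Q\leq n$, we can write
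\[
\gamma=m_1+\cdots+m_n,\qquad m_i\in\{Q-1,Q\}.
\]
By Corollary \ref{cor:many}(2) there is a curve $X$ of genus $h_X\leq\kappa n/2$ with at least $4n$ rational points. Note that
\begin{equation}\label{eq:room}
\gamma\geq(14\kappa+2)n\geq28h_X+2n .
\end{equation}
Choose distinct rational points $P_1,\ldots,P_n$ on $X$, and put
\[
D=\sum_im_iP_i,\qquad L=\mathcal O_X(D),\qquad V=H^0(X,L).
\]
Let $s\in V$ be a section with divisor $D$. At each $P_i$ choose a local parameter $u$, and trivialize $L$ so that $s=u^{m_i}$. An element $A\in V[[z]]$ then has an expansion $A^{(i)}\in k[[u,z]]$ at $P_i$. Finally, let
\[
S=kz+kz^2+\cdots+kz^e,
\]
and put $S_i=S$ if $m_i=Q$ and $S_i=S\setminus\{0\}$ if $m_i=Q-1$. Thus $\#S_i=m_i$.

\begin{lem}\label{lem:arc}
There is an $A=\sum_jA_jz^j\in V[[z]]$ with $A_0=s$ such that each $A^{(i)}$ is a unit times $\prod_{w\in S_i}(u-w^{(i)})$, where $w^{(i)}\in zk[[z]]$ and $w^{(i)}\equiv w\bmod z^{e+1}$.
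\end{lem}

\begin{proof}
Put $N=2\kappa e\leq Q/2$. As $S$ is a $k$-vector space, the polynomial $\prod_{w\in S}(u-w)$ only involves the monomials $u^{q^j}$ with $0\leq j\leq e$. For $j<e$, the coefficient of $u^{q^j}$ is homogeneous of degree $Q-q^j\geq Q/2$ in the elements of $S$, so it is divisible by $z^N$. Hence, for both possible values of $m_i$,
\begin{equation}\label{eq:additive}
\prod_{w\in S_i}(u-w)\equiv u^{m_i}\bmod z^N .
\end{equation}
Write this product as $G_iH_i$, where $G_i$ consists of $\kappa$ of the linear factors and $H_i$ of the other $m_i-\kappa$. Taking expansions defines a map of finite free $k[[z]]$-modules
\[
\Phi\colon V[[z]]\longrightarrow\bigoplus_{i=1}^nk[[u,z]]/(H_i).
\]
Modulo $z$, this is restriction of sections of $L$ to the divisor $D'=\sum_i(m_i-\kappa)P_i$. That map is surjective by Riemann--Roch, because $\deg(D-D')=\kappa n\geq2h_X$. So $\Phi$ is surjective by Nakayama's lemma.

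By \eqref{eq:additive}, $\Phi(s)$ is divisible by $z^N$. Hence there is an $A\in\ker\Phi$ with $A\equiv s\bmod z^N$. Write $A^{(i)}=\tilde G_iH_i$. Then $z^N$ divides $(\tilde G_i-G_i)H_i$, and the prime $z$ does not divide $H_i$. So $\tilde G_i\equiv G_i\bmod z^N$, and we apply Lemma \ref{lem:hensel} to $\tilde G_i$ with $m=\kappa$ and $\varepsilon=e$.
\end{proof}

\subsection*{Step 3.} Let $(j_1,j_2,j_3)$ be a type with $\sum_i\ell_ij_i\leq\gamma/2$. We choose reduced divisors $E_1,E_2,E_3$ on $X$ of degrees $j_1,j_2,j_3$, disjoint from each other and from $D$. If $j_i\leq n$, we make $E_i$ out of rational points, of which there are at least $3n$ outside $D$. If $j_i>n$, we take for $E_i$ a closed point of degree $j_i$. For $\gamma$ large in terms of $q$ there are at least three such points, by Lemma \ref{lem:closed}(1) and the bound $h_X\leq\kappa j_i/2$.

By \eqref{eq:room} and Lemma \ref{lem:closed}(2), the divisor $D-\sum_i\ell_iE_i$ is linearly equivalent to a closed point $E_4$. Its degree is at least $\gamma/2$, which exceeds the degree of every point used so far. We obtain a section $\omega\in V$ with divisor
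\[
\ell_1E_1+\ell_2E_2+\ell_3E_3+E_4,
\]
and $\omega$ has no zero in common with $s$.

\subsection*{Step 4.} Put $M=2Qe$ and $d=2pM$; these depend only on $q$. For sections $B_M,\ldots,B_{2M-1}\in V$, still to be chosen, define
\begin{align*}
B(Z)&=\sum_{j<M}A_jZ^j+\sum_{M\leq j<2M}B_jZ^j+\omega Z^{2M},\\
F(z)&=B(z^p)+s\,z^{d-1}.
\end{align*}
We view $F$ as a section of $L\boxtimes\mathcal O(d)$, and let $\Gamma\subseteq X\times\PP^1$ be its zero scheme.

\begin{lem}\label{lem:smooth}
The $B_j$ can be chosen so that $\Gamma$ is smooth away from $z=0$.
\end{lem}

\begin{proof}
Near $z=\infty$, with $\tau=1/z$, the equation of $\Gamma$ has the form
\begin{equation}\label{eq:infinity}
\omega+\tau s+\tau^2(\cdots)=0 .
\end{equation}
Since $\omega$ and $s$ have no common zero, $\Gamma$ is smooth above $z=\infty$.

We have $\partial_zF=-sz^{d-2}$. So a singular point with $z\neq0,\infty$ must lie above one of the $P_i$. At $P_i$ write
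\[
B(Z)/\omega\equiv a_i(Z)+b_i(Z)u\bmod u^2,
\]
where $a_i\in k[Z]$ is monic of degree $2M$ and $b_i\in k[Z]$ has degree less than $2M$. As $s$ vanishes to order at least $2$ at $P_i$, a singular point $(P_i,z)$ satisfies $a_i(z^p)=b_i(z^p)=0$. It therefore suffices to arrange that $a_i$ and $b_i$ have no common non-zero root.

By \eqref{eq:room} and Riemann--Roch, restriction of sections of $L$ to $\sum_i2P_i$ is surjective. So the coefficients of $Z^M,\ldots,Z^{2M-1}$ in all the $a_i$ and $b_i$ can be prescribed freely and independently. Choose them in $b_i$ so that $b_i$ is monic of degree $M$, and write $b_i=Z^{\nu_i}b_i^*$ with $b_i^*(0)\neq0$. The monomials $Z^M,\ldots,Z^{2M-1}$ span $k[Z]/(b_i^*)$. We can thus choose the coefficients in $a_i$ so that $a_i\equiv1\bmod b_i^*$.
\end{proof}

Fix such a choice. Since $F(0)=s$, the points of $\Gamma$ above $z=0$ are the $(P_i,0)$. We have $F(z)\equiv A(z^p)\bmod z^{pM}$, and $pM\geq2m_ipe$. By Lemma \ref{lem:arc} and Lemma \ref{lem:hensel} with $\varepsilon=pe$, the formal equation of $\Gamma$ at $(P_i,0)$ is
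\begin{equation}\label{eq:branches}
\prod_{w\in S_i}(u-\tilde w^{(i)})=0,\qquad \tilde w^{(i)}\in zk[[z]],\quad \tilde w^{(i)}\equiv w(z^p)\bmod z^{pe+1}.
\end{equation}
So $\Gamma$ has $m_i$ smooth branches at this point, all defined over $k$ and transversal to the fibre $z=0$. The branches indexed by $w\neq w'$ meet with multiplicity $p\ord_z(w-w')\leq pe$.

\subsection*{Step 5.} It remains to see that $\Gamma$ yields the required cover.

\begin{lem}
The scheme $\Gamma$ is geometrically integral.
\end{lem}

\begin{proof}
We work over $\kb$. The divisor $\Gamma$ has finitely many singular points, so it is reduced. Suppose that $\Gamma=\Gamma_1+\Gamma_2$ with $\Gamma_1,\Gamma_2$ effective and non-zero. Let $\gamma_i$ and $d_i$ be the degrees of $\Gamma_i$ over $\PP^1$ and over $X$, and assume that $\gamma_1\leq\gamma_2$. The intersection number
\[
\Gamma_1\cdot\Gamma_2=\gamma_1d_2+\gamma_2d_1
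\]
is at least $\gamma_1d$. It is also positive, since $\gamma_1=0$ forces $d_1>0$. On the other hand, $\Gamma_1$ and $\Gamma_2$ meet only in singular points of $\Gamma$, hence only above $z=0$. Exactly $\gamma_1$ of the branches \eqref{eq:branches} belong to $\Gamma_1$, and each of them meets $\Gamma_2$ with multiplicity at most $Qpe$. Thus $\Gamma_1\cdot\Gamma_2\leq\gamma_1Qpe=\gamma_1d/4$, a contradiction.
\end{proof}

Let $Y$ be the normalization of $\Gamma$ and put $f=1/z$, a function of degree $\gamma$. By \eqref{eq:branches}, its poles are $\gamma$ distinct rational points. By \eqref{eq:infinity}, its zeros correspond to the zeros of $\omega$ and have the same orders. So $(Y,f)$ is a split cover of type $(j_1,j_2,j_3)$.

By adjunction, $\Gamma$ has arithmetic genus $d(\gamma+h_X-1)-\gamma+1$. The $\delta$-invariant of a plane singularity with smooth branches is the sum of their pairwise intersection multiplicities. Hence $Y$ has genus
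\[
h=d(\gamma+h_X-1)-\gamma+1-p\sum_{i=1}^n\ \sum_{\{w,w'\}\subseteq S_i}\ord_z(w-w'),
\]
where the inner sum is over two-element subsets. This number does not depend on the type, and $h\leq2d\gamma$ by \eqref{eq:room}. Since $d$ depends only on $q$, Proposition \ref{prop:split} follows. \qed

\section{Constructing curves of every genus}\label{sec:proof}

We now prove Theorem \ref{thm:main}. All constants in this section, including implied ones, are absolute.

If $\gamma=p=2$ and $g\geq q$, we use the Artin--Schreier curve $y^2+y=\alpha/\beta_{g+1}$. The right side has $g+1$ simple poles and vanishes on $\PP^1(k)$. So this curve has genus $g$ and $2(q+1)$ rational points, and its gonality is $2$ by \eqref{eq:gonality}.

In all other cases $\gamma\geq\ell_1$, and we let $h$ be as in Proposition \ref{prop:split}. Call an integer $T$ \emph{attained} if there is a curve of genus $T+1-\gamma$ and gonality $\gamma$ with $\gamma(q+1)$ rational points. Thus Lemma \ref{lem:pullback} says that half the right side of \eqref{eq:genus} is attained. Put $c_2=\max(\gamma_0,105000)$. We proceed as follows.
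\begin{enumerate}
\item For $\gamma\geq c_2p$, take $\phi$ branched only above $0$ and $\infty$, and vary the type of $f$.
\item For $\gamma<c_2p$, fix $f$ and vary $\phi$, using Lemma \ref{lem:avoid} to separate the branch points.
\item Compare the resulting ranges with the one in the theorem.
\end{enumerate}

\subsection*{Step 1.} Let $\gamma\geq c_2p$. Put $\Lambda=\ell_1\ell_2\ell_3$ and $b_0=\lfloor\gamma/100\rfloor$, so that $b_0\geq1050p\geq50\ell_1\ell_3p$ and $12b_0\geq\gamma/10$. Let $m$ be a positive integer such that $d_m=50\Lambda pm$ exceeds $q$. Consider integers $a,b,r$ with
\[
b_0\leq b\leq2b_0,\qquad 0\leq a<50\ell_1\ell_3p,\qquad 9\leq r<9+6\ell_2m .
\]
Since $a\leq b$, and $\ell_2-1$ and $\ell_3-1$ divide $12$, the numbers
\[
j_1=1,\qquad j_2=\frac{12a}{\ell_2-1},\qquad j_3=\frac{12(b-a)}{\ell_3-1}
\]
are non-negative integers. They satisfy $\sum_i\ell_ij_i\leq3+18b\leq\gamma/2$. By Proposition \ref{prop:split} there is a split cover $(Y,f)$ of this type, of degree $\gamma$ and genus $h$. For this cover $R(f)$ equals
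\[
R_b=2h-2+2\gamma-(\ell_1-1)-12b>0 .
\]

Next we define $\phi$. The integer $\nu=49m-(\deg W_r)/\ell_1$ satisfies $\nu\geq49m-r\geq2$. Put
\[
U=W_r^{\ell_2\ell_3}\,\beta_{\ell_2m}^{\ell_1\ell_3}\,\beta_\nu^{\Lambda},\qquad \phi=\frac{U^p}{\alpha}.
\]
The polynomial $U$ has degree $50\Lambda m$ and no roots in $k$. So $\phi$ has degree $d_m>q$ and has a pole at every point of $\PP^1(k)$. Its derivative is $U^p/\alpha^2$, so $\phi$ is separable and has no branch point in $\kb^\times$. Reducing the exponents in $U^p$ modulo each $\ell_i$, we find
\[
(\ell_1-1)\,o_1(\phi)=2r,\qquad o_2(\phi)=\ell_2m,\qquad o_3(\phi)=0 .
\]
This holds even if the three factors of $U$ have roots in common. By Lemma \ref{lem:pullback}, the integer
\[
T=\tfrac12d_mR_b+6\ell_2ma+r
\]
is attained.

As $a$ and $r$ vary, $6\ell_2ma+r-9$ runs through all integers in $[0,6d_m)$. Also, $\frac12d_mR_b$ drops by $6d_m$ when $b$ increases by one. So every integer $T$ with
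\[
\tfrac12d_mR_{2b_0}\leq T-9\leq\tfrac12d_mR_{b_0}
\]
is attained. The intervals for $m$ and $m+1$ overlap as soon as $R_{2b_0}\leq12b_0m$. Since $R_{2b_0}\leq2(c_1+1)\gamma$, this is the case for $m\geq20(c_1+1)$. The least such $m$ with $d_m>q$ has $d_m\leq q+O(p)$. We conclude that there is a constant $c_3$ such that every integer
\begin{equation}\label{eq:range1}
T\geq\tfrac12(q+c_3p)R_{2b_0}
\end{equation}
is attained.

\subsection*{Step 2.} Let $\ell_1\leq\gamma<c_2p$. Fix a split cover $(Y,f)$ of degree $\gamma$, genus $h$ and type $(1,0,0)$. Then $R=R(f)=2h-2+2\gamma-(\ell_1-1)$ satisfies
\[
1\leq R\leq2(c_1+1)\gamma\leq2(c_1+1)c_2p .
\]
So there is a constant $\lambda$ with $q+6R+23\leq\lambda q$. Let $n=n(\lambda)$ be as in Lemma \ref{lem:avoid}. Any integer $T$ can be written as
\[
T=\tfrac12dR+r,\qquad 6\mid d,\qquad 9\leq r<9+3R .
\]
Here $r=O(p)$ and $d\geq2T/R-24$. Hence there is a constant $c_4$ such that
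\begin{equation}\label{eq:range2}
T\geq\tfrac12(q+c_4p)R
\end{equation}
implies $d>q$ and $d\geq2r+\ell_1(pn+2)$. We show that every such $T$ is attained.

The integer $(d-\deg W_r)/\ell_1-pn$ is at least $2$, so it equals $2i+3j$ for some integers $i,j\geq0$. Put
\[
\phi_0=\frac{W_r\,(\beta_2^i\beta_3^j)^{\ell_1}}{\alpha},
\]
and let $\Sigma$ be the set of zeros of $\phi_0'/\phi_0$ in $\kb$. This logarithmic derivative has a pole at every point of $k$. It has at most $q+2r+5$ poles in total, all simple. So $\Sigma$ is a Galois stable subset of $\kb\setminus k$ with $\#\Sigma\leq q+2r+5\leq\lambda q$. For $\theta\in\Sigma$ let
\[
\Omega_\theta=\{x\in\kb^\times\mid\phi_0(\theta)x^{\ell_1p}\text{ is a non-zero branch point of }f\}.
\]
Since $f$ has at most $R$ non-zero branch points, $\#\Omega_\theta\leq\ell_1R\leq\lambda q$. Let $U$ be the polynomial given by Lemma \ref{lem:avoid}, and put
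\[
\phi=\phi_0\,U^{\ell_1p}.
\]
Then $\phi$ has degree $d$, a simple pole at each point of $k$, and a pole at $\infty$. In particular it is separable. Moreover $o_1(\phi)=o_1(W_r)$.

Let $\theta$ be a ramification point of $\phi$ with $\phi(\theta)\in\kb^\times$. Since $\phi'/\phi=\phi_0'/\phi_0$, we have $\theta\in\Sigma$. As $U(\theta)$ is non-zero and lies outside $\Omega_\theta$, the value $\phi(\theta)$ is not a branch point of $f$. So Lemma \ref{lem:pullback} applies, and it shows that $\frac12dR+r=T$ is attained.

\subsection*{Step 3.} Let $R^*$ denote $R_{2b_0}$ in the case of Step 1, and $R$ in the case of Step 2. In both cases $R^*\leq2(c_1+1)\gamma$. We claim that $R^*\leq2\gamma$ whenever $q\geq\max(q_0,2c_2p)$. In Step 1, Proposition \ref{prop:split}(3) gives
\[
R^*\leq2\gamma+2h-24b_0\leq2\gamma+\gamma/25-\gamma/5 .
\]
In Step 2 we have $2\gamma\leq q$, so $h=0$. This proves the claim.

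Thus either $R^*\leq2\gamma$, or $q=O(p)$ and $R^*=O(\gamma)$. In both situations the right sides of \eqref{eq:range1} and \eqref{eq:range2} are at most $(q+cp)\gamma$, for a suitable absolute constant $c$. If $g\geq(q+cp)\gamma$, then $T=g-1+\gamma$ is therefore attained. This completes the proof of Theorem \ref{thm:main}. \qed

\end{document}
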